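\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\allowdisplaybreaks

\newcommand{\dt}{\partial_t}
\newcommand{\dtt}{\frac{d}{dt}}
\newcommand{\pB}{\partial_B}
\newcommand{\ls}{\lesssim}
\newcommand{\mt}{\mathbb T^2}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\JJ}{\mathbb J}
\newcommand{\VV}{\mathbb V}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
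\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stability threshold for an inviscid resistive plasma interface]{Regularity threshold and optimal decay for the plasma-vacuum interface problem of the incompressible inviscid resistive MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35R35, 35B35, 35B40, 76W05}
\keywords{Free boundary problems; MHD; Magnetic diffusion; Optimal decay; Nonlinear instability}

\begin{document}

\begin{abstract}
We study the interface between an incompressible, inviscid and resistive plasma and a vacuum in a horizontally periodic slab, with surface tension and a uniform transversal magnetic field. Wang and Xin proved that small perturbations of the equilibrium with velocity in $H^{2N}$, $N\ge8$, are global and decay almost exponentially. We show that the threshold regularity is $H^4$. Small data with velocity in $H^s$ give global solutions as soon as $s>4$, whereas for $1<s<4$ the equilibrium is nonlinearly unstable in $H^s$. For $4<s\le5$ and for $s>11/2$, the $H^r$ norm of the solution is $O(t^{-(s-r)/2})$ for all $0\le r\le s$. Explicit solutions show that this rate is optimal, and that exponential decay fails even for analytic data.
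\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

Let $\Omega=\mt\times(-1,1)$, $\mathbb T=\mathbb R/\mathbb Z$, be a slab with walls $\Sigma_\pm=\mt\times\{\pm1\}$. A moving graph $\Sigma(t)=\{y_3=\eta(t,y_h)\}$, $y_h=(y_1,y_2)$, separates a plasma in the lower part $\Omega_-(t)$ from a vacuum in the upper part $\Omega_+(t)$. In both parts we write the magnetic field as $\bar B+b$ with $\bar B$ constant. The velocity $u$, the pressure $p$, the current $j=\curl b$ and the electric field $E=u\times(\bar B+b)-\kappa j$ of the plasma obey
\begin{equation}\label{MHD}
\begin{cases}
\dt u+u\cdot\nabla u+\nabla p=j\times(\bar B+b),\quad \Div u=0&\text{in }\Omega_-(t)\\
\dt b=\curl E,\quad \Div b=0&\text{in }\Omega_-(t)\\
\curl b=0,\quad\Div b=0&\text{in }\Omega_+(t)\\
\dt\eta=u\cdot\mathcal N,\quad p=g\eta-\sigma H,\quad\jump b=0&\text{on }\Sigma(t)\\
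u_3=b_3=0,\quad E\times e_3=0&\text{on }\Sigma_-\\
b\times e_3=0&\text{on }\Sigma_+.
\end{cases}
\end{equation}
Here $\mathcal N=(-\nabla_h\eta,1)$, $H=\Div_h(\nabla_h\eta/|\mathcal N|)$, and $\jump b$ is the jump across the interface. The data are $\eta_0$ and the values $u_0,b_0$ in the plasma. We always assume
\begin{equation}\label{par}
\kappa>0,\qquad\sigma>0,\qquad\bar B_3\ne0,\qquad g>-4\pi^2\sigma,\qquad\int_{\mt}\eta_0=0 .
\end{equation}
The mean of $\eta$ is conserved. For $g=0$, \eqref{MHD} is the problem of Wang and Xin \cite{WX}. We allow gravity of either sign because it requires no change in the proof.

\subsection{Physical energy-dissipation law}

Regular solutions of \eqref{MHD} satisfy (see \cite[Section 1.2]{WX})
\begin{equation}\label{law}
\dtt\E_0+2\kappa\int_{\Omega_-(t)}|j|^2=0,\qquad
\E_0:=\int_{\Omega_-(t)}|u|^2+\int_\Omega|b|^2+\int_{\mt}\big(g\eta^2+2\sigma(|\mathcal N|-1)\big).
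\end{equation}
By \eqref{par} there is $c_0\in(0,1/4)$ such that the last integral is comparable to $\|\eta\|_{H^1}^2$ whenever $\|\eta\|_{W^{1,\infty}}\le c_0$.

Only the current is dissipated in \eqref{law}. A vortex of length one and width $1/\lambda$ aligned with $\bar B$ induces very little current, and it survives for a time of order $\lambda^2$; see Sommeria and Moreau \cite{SM}. If it has size one in $H^s$, its turnover time is $\lambda^{s-2}$. The two times balance at $s=4$. We shall prove that this is the threshold for the stability of \eqref{MHD}.

\subsection{Related works}

The viscous and resistive plasma-vacuum problem was solved locally in time by Padula and Solonnikov \cite{PS}. For the ideal MHD with a tangential field, local theories were given by Sun, Wang and Zhang \cite{SWZ} and by Liu and Xin \cite{LX}. Low-regularity estimates with surface tension are due to Luo and Yang \cite{LY}, and Cai \cite{Cai} proved global stability in two dimensions near a strong background field. For the inviscid and resistive MHD on the torus, with no interface, Jiu, Xie and Yan \cite{JXY} proved the stability of a vertical field under symmetry assumptions.

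The closest work is that of Wang and Xin \cite{WX}, which followed their two-dimensional study \cite{WX2}. They discovered that resistivity and a transversal field damp the horizontal vorticity. For $N\ge8$ they obtained global solutions of \eqref{MHD} from compatible data that are small in $H^{2N}\times H^{2N+1}\times H^{2N+3/2}$, together with $2N$ time derivatives. Their fastest decaying energy is $O(t^{-(N-5)})$. We know of no later improvement of this regularity or of this rate, and of no lower bound for either. The present paper determines the optimal rate, and the optimal regularity up to the endpoint.

\section{Main results}

\subsection{Reformulation in flattening coordinates}

Let $\Omega_-=\mt\times(-1,0)$, $\Omega_+=\mt\times(0,1)$, $\Sigma=\mt\times\{0\}$ and $\Lambda=(1-\Delta_h)^{1/2}$. The norm of $H^r(\mt)$ is $|\cdot|_r$. For $r\ge0$, $\|\cdot\|_r$ is the norm of $H^r(\Omega_-)$, or of $H^r(\Omega_-)\times H^r(\Omega_+)$ for a function defined on both sides. Negative orders are always horizontal: $\|\phi\|_r:=\|\Lambda^r\phi\|_0$ for $r<0$.

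Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$ and set
\[
\bar\eta=\chi(x_3\Lambda)\eta,\qquad\Phi(t,x)=(x_h,x_3+\bar\eta).
\]
Then $\|\bar\eta\|_r\ls|\eta|_{r-1/2}$, and $\bar\eta$ vanishes near $\Sigma_\pm$. Any other linear extension with these properties would do. For small $\eta$, $\Phi$ maps $\Omega_\pm$ diffeomorphically onto $\Omega_\pm(t)$. Except in Section \ref{sec_opt}, the letters $u,b,j,E,p$ now denote the compositions with $\Phi$.

\subsection{Statement of the results}

Fix an integer $n\ge2$ and a number $\nu\in(3/2,2]$, and let
\[
s=1+n\nu .
\]
The exponents so obtained are all $s\in(4,5]\cup(11/2,\infty)$. We count one time derivative as $\nu$ space derivatives:
\[
\|\phi\|_{(r)}=\sum_{l=0}^n\|\dt^l\phi\|_{r-\nu l},\qquad|\phi|_{(r)}=\sum_{l=0}^n|\dt^l\phi|_{r-\nu l}.
\]
The energy is
\begin{equation}\label{energy}
\E=\|u\|_{(s)}^2+\|b\|_{(s)}^2+|\eta|_{(s+1)}^2 .
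\end{equation}
An \emph{$H^s$ solution} is a solution for which each derivative in \eqref{energy} is continuous in time in the corresponding space.

The initial values of the time derivatives in \eqref{energy} are computed recursively from the equations, as in \cite[Section 8.1]{WX}. In this recursion the pressure comes from its elliptic problem, and the vacuum field comes from its normal component on $\Sigma$. The data are \emph{compatible of order $n$} if $u_0,b_0$ are divergence free in $\Omega_-(0)$, if $u_{0,3}=b_{0,3}=0$ on $\Sigma_-$, and if
\begin{equation}\label{comp}
\jump{\dt^lb(0)}=0\ \text{ on }\Sigma\quad(0\le l\le n),\qquad \dt^lE(0)\times e_3=0\ \text{ on }\Sigma_-\quad(0\le l\le n-1).
\end{equation}

\begin{thm}\label{main}
Assume \eqref{par} and let $s=1+n\nu$ be as above. There is $\varepsilon_0>0$ such that, for data compatible of order $n$ with $\E(0)\le\varepsilon_0$, the problem \eqref{MHD} has a unique global $H^s$ solution. It satisfies
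\begin{equation}\label{main1}
\sup_{t\ge0}\E(t)+\int_0^\infty\big(\|j\|_s^2+\|u\|_{s-1}^2+\|\bar B\cdot\nabla u\|_{s-1}^2+|\eta|_{s+1}^2+|\dt\eta|_{s-1/2}^2\big)\,dt\ls\E(0),
\end{equation}
and, for $0\le r\le s$ and $t\ge0$,
\begin{equation}\label{main2}
\|u(t)\|_r^2+\|b(t)\|_r^2+|\eta(t)|_{r+1}^2\ls\E(0)(1+t)^{-(s-r)}.
\end{equation}
\end{thm}

The next two theorems show that neither the rate nor the exponent $4$ can be improved.

\begin{thm}\label{slow}
In the setting of Theorem \ref{main}, let $\varepsilon>0$ and let $\omega(t)>0$ tend to $0$ as $t\to\infty$. There is an $H^s$ solution with $\E(0)\le\varepsilon$ such that
\[
\limsup_{t\to\infty}\frac{t^{(s-r)/2}\|u(t)\|_r}{\omega(t)}=\infty\qquad\text{for every }0\le r\le s.
\]
There is also a solution with real analytic data and $\E(0)\le\varepsilon$ such that $\|u(t)\|_0\ge c\,e^{-Ct^{1/3}}$ for some $c,C>0$ and all $t\ge0$.
\end{thm}

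\begin{thm}\label{unstable}
Assume \eqref{par}, and let $1<r<4$ and $\varepsilon>0$. There are $T>0$ and $u_0\in H^5(\Omega_-)$ with $\|u_0\|_r\le\varepsilon$ such that the data $(u_0,b_0,\eta_0)=(u_0,0,0)$ are compatible of order $2$ and have the following property. Every classical solution on $[0,T]$ with these data which satisfies \eqref{law} and $\sup_{[0,T]}\|\eta\|_{W^{1,\infty}}\le c_0$ has
\[
\|u(T)\|_{H^r(\Omega_-(T))}\ge1/\varepsilon .
\]
\end{thm}

\begin{rem}
For $4<s\le5$ one has $n=2$. Computing two time derivatives from the equations then gives $\E(0)\ls\|u_0\|_s^2+\|b_0\|_{H^5(\Omega_-)}^2+|\eta_0|_{s+1}^2$ when the right side is small.
\end{rem}

\begin{rem}
The data of \cite[Theorem 2.2]{WX} are covered by $s=2N$, $n=N$. That theorem gives the rate $t^{-(2N-i-1)}$ for $\|u\|_{i-1}^2+\|\Lambda^iu\|_0^2$ when $N+4\le i\le2N-2$. Estimate \eqref{main2} gives $t^{-(2N-i)}$ for $\|u\|_i^2$ and all $0\le i\le 2N$. For $N=8$, the bound on the physical energy improves from $t^{-3}$ to $t^{-16}$. The further time derivatives contained in the energy of \cite{WX} are neither assumed nor estimated here.
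\end{rem}

\begin{rem}
Theorem \ref{unstable} does not assert existence up to time $T$. It rules out a global solution that stays small, so \eqref{main1} has no analogue for $1<s<4$. We do not settle the endpoint $s=4$. The interval $5<s\le11/2$ is missing from Theorem \ref{main} because we use a whole number of time derivatives. Small data of that regularity are global by the case $s=5$, but for them we prove only the $H^5$ estimates.
\end{rem}

\subsection{Strategy of the proof}

We describe a solution by $\eta$, the rotational part $z$ of the velocity, and a vector potential $a$ in the plasma. The splitting of the velocity is in the spirit of Castro and Lannes \cite{CL}. The potential, familiar from eddy current theory \cite{AV}, turns the magnetic system with its nonlocal boundary condition into a parabolic equation on a fixed Hilbert triple. The interface obeys a second order equation of the kind used in \cite{SWZ}. We estimate it by a fractional version of the energy of Shatah and Zeng \cite{SZ}; compare the symmetrizer of \cite{ABZ}.

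The first main point is that the interface is damped with no loss of derivatives. The dissipation controls the full norm $|\eta|_{s+1}$ of the energy, whereas one derivative is lost in \cite{WX}. We prove this with three compensating functionals, in the manner of Shizuta and Kawashima \cite{SK}. Normal derivatives are recovered from a variant of the vorticity damping of \cite{WX}. The dissipation then absorbs every nonlinear term except the transport of $z$, which requires the Lipschitz norm of the velocity to be integrable in time.

The second point is that decay can be read off the exact law \eqref{law}. As in the two-tier method of Guo and Tice \cite{GT}, a bound at the top level gives decay at a low level, here the level of $L^2$. We obtain $\E_0\ls t^{-s}$, and the same bound for the tail of the lowest dissipation integral. Park \cite{Park} used such time-averaged decay for the porous media equation. Finally, the dissipation controls one more derivative of $u$ along $\bar B$ than across it, so it bounds the Lipschitz norm at every level $r>3$. The tail at level $r$ is $O(t^{-(s-r)})$, and integrability follows when $s-r>1$.

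\subsection{Notation}

We write $A_1\ls A_2$ for $A_1\le CA_2$ with $C$ depending only on $\kappa,\sigma,g,\bar B,n,\nu$ and the Sobolev exponents involved, and $\simeq$ for a two-sided bound. The number $\delta>0$ is small in terms of such constants. The $L^2$ pairing is $\br{\cdot,\cdot}$, and $\pi_0$ subtracts the mean on $\mt$. We put $\pB=\bar B\cdot\nabla$ and
\[
\|\phi\|_{(r)'}=\sum_{l=0}^{n-1}\|\dt^l\phi\|_{r-\nu(l+1)},
\]
and likewise on $\mt$. Thus $\|\phi\|_{(r)}=\|\phi\|_r+\|\dt\phi\|_{(r)'}$ and $\|\phi\|_{(r)'}\ls\|\phi\|_{(r-3/2)}$.

\subsection{Organization of the paper}

Sections \ref{sec_hodge} and \ref{sec_prel} set up the equations for $(\eta,z,a)$. Sections \ref{sec_tan}--\ref{sec_glob} contain the a priori estimates. Local solutions are constructed in Section \ref{sec_lwp}, and Theorem \ref{main} is proved in Section \ref{sec_gwp}. Section \ref{sec_opt} proves Theorems \ref{slow} and \ref{unstable}. The appendix records the calculus inequalities that we use.

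\section{Hodge-type elliptic systems}\label{sec_hodge}

All operators in this section belong to the flat geometry and commute with $\Lambda$. In $L^2(\Omega_-)$, let $I-\PP$, $I-\Pi$ and $\QQ_-$ be the orthogonal projections onto the gradients of all $H^1$ functions, of those vanishing on $\Sigma_-$, and of those vanishing on $\Sigma$, respectively. In $L^2(\Omega)$, let $\QQ$ project onto the gradients of $H^1(\Omega)$ functions vanishing on $\Sigma_+$. Let $\QQ_+$ project onto the fields that agree in $\Omega_+$ with such a gradient. These five projections are bounded in every norm $\|\cdot\|_r$: horizontal derivatives commute with them, normal derivatives are given by the Poisson equation, and one interpolates. Set
\[
\JJ=\ran\Pi=\{k\in L^2(\Omega_-):\Div k=0,\ k_3|_\Sigma=0\},\qquad
\VV=\{a\in\JJ\cap H^1:a\times e_3|_{\Sigma_-}=0\}.
\]
Since $\Pi$ preserves tangential traces on $\Sigma_-$, the space $\VV$ is dense in $\JJ$, and $\VV\subset\JJ\subset\VV'$.

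We use three classical div-curl facts, valid for $r\ge0$. For the first two see \cite[Propositions 3.1 and 3.2]{WX}.
\begin{itemize}
\item[(H1)] If $\Div X=0$ in $\Omega_-$ and $X_3|_{\Sigma_-}=0$, then $X=\curl a$ for a unique $a\in\VV$, and $\|a\|_{r+1}\ls\|X\|_r$.
\item[(H2)] If $X,\curl X\in L^2(\Omega)$, $\Div X=0$ in $\Omega$, $X_3|_{\Sigma_-}=0$ and $X\times e_3|_{\Sigma_+}=0$, then $\|X\|_{r+1}\ls\|\curl X\|_r$.
\item[(H3)] If $X_3=0$ on $\Sigma\cup\Sigma_-$, then $\|X\|_{r+1}\ls\|\curl X\|_r+\|\Div X\|_r+\|X\|_0$ in $\Omega_-$.
\end{itemize}
A field in $\mathbb H=\ran\QQ_+\cap\ker\QQ$ is determined in $\Omega_+$ by its normal trace on $\Sigma$. For $a\in\VV$, let $\cC a$ be the element of $\mathbb H$ that equals $\curl a$ in $\Omega_-$. By (H1), $\cC:\VV\to\mathbb H$ is an isomorphism and $\|\cC a\|_r\simeq\|a\|_{r+1}$. Hence $S=\cC^*\cC:\VV\to\VV'$ is symmetric and coercive.

\begin{lem}\label{lemC}
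Let $\beta\in\ran\QQ_+$ and $k\in\JJ$. Then $\cC^*\beta=k$ if and only if $\curl\beta=k\mathbf 1_{\Omega_-}$ in $\mathcal D'(\Omega)$. Moreover $\|S^{-1}k\|_{r+2}\simeq\|k\|_r$ for $r\ge0$.
\end{lem}
\begin{proof}
Let $\psi\in H^1(\Omega)$ have zero tangential trace on $\Sigma_\pm$. The fields $\cC\Pi(\psi|_{\Omega_-})$ and $\QQ_+\curl\psi$ lie in $\mathbb H$ and agree in $\Omega_-$, so they are equal. Thus $\br{\cC^*\beta,\Pi\psi}=\br{\beta,\curl\psi}$. Every element of $\VV$ is of the form $\Pi\psi$, and the equivalence follows. Apply it to $\beta=\cC S^{-1}k$ and use (H2) to obtain the last claim.
\end{proof}

Let $\cH\phi$ be the harmonic extension of $\phi$ from $\Sigma$ to $\Omega_-$ with the Neumann condition on $\Sigma_-$. Put
\[
\cT=\nabla\cH,\qquad G_0=\cT^*\cT=|\nabla_h|\tanh|\nabla_h|,\qquad\cP=\cT G_0^{-1}.
\]
For $\theta$ of mean zero, $\cP\theta$ is the potential flow with normal velocity $\theta$ on $\Sigma$. By Fourier series, for all real $r$,
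\[
\|\cT\phi\|_r\ls|\phi|_{r+1/2},\quad\|\cP\theta\|_r\ls|\theta|_{r-1/2},\quad|\cT^*X|_{r-1/2}\ls\|X\|_r,\quad|\cH^*\rho|_{r+1/2}\ls\|\rho\|_r .
\]

The next lemma describes how much of a velocity field $U$ is seen by the electromotive force $\Pi(U\times\bar B)$. As in \cite{WX}, it rests on integration along $\bar B$.

\begin{lem}\label{lemm}
Let $\Div U=0$ in $\Omega_-$, $U_3|_{\Sigma_-}=0$ and $m=\Pi(U\times\bar B)$. Then $\curl m=\pB U$ and
\begin{gather}
\|U\|_{-1}\ls\|m\|_0,\qquad \|U\|_{r-1}+\|\pB U\|_{r-1}\ls\|m\|_r\quad(r\ge2),\label{m1}\\
\|U\|_{W^{1,\infty}}\ls\|m\|_r\quad(r>3).\label{m2}
\end{gather}
If $U=\cP\theta$, there is no loss: $|\theta|_{-1/2}\ls\|m\|_0$.
\end{lem}
\begin{proof}
Since $\bar B_3\neq0$, we have $\|\phi\|_0\ls\|\pB\phi\|_0$ if $\phi|_{\Sigma_-}=0$, and in general
\begin{equation}\label{slice}
\sup_{x_3}|\phi(\cdot,x_3)|_0\ls\|\phi\|_0+\|\pB\phi\|_0 .
\end{equation}
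Write $U\times\bar B=m+\nabla\psi$ with $\psi|_{\Sigma_-}=0$. Taking the curl gives $\curl m=\pB U$. Taking the component along $\bar B$ gives $\pB\psi=-\bar B\cdot m$. Hence $\|\psi\|_0+\|\pB\psi\|_0\ls\|m\|_0$, and so $\|U\times\bar B\|_{-1}\ls\|m\|_0$. Next, $\pB U_3=\partial_1m_2-\partial_2m_1$ gives
\begin{equation}\label{U3}
\|U_3\|_{-1}\ls\|\pB U_3\|_{-1}\ls\|m\|_0 .
\end{equation}
As $U_3$ and $U\times\bar B$ determine $U$, the first bound in \eqref{m1} follows. Applying it to $\Lambda^rU$ and using Lemma \ref{nonchar} gives the second. For \eqref{m2}, apply \eqref{slice} to $\Lambda^{r-2}(U,\nabla U)$ and use $H^{r-2}(\mt)\subset L^\infty$.

If $U=\cP\theta$, then $\hat U_3=\hat\theta\sinh(|\xi|(1+x_3))/\sinh|\xi|$ at the frequency $\xi\in2\pi\mathbb Z^2\setminus\{0\}$. The profile is real, so $|\widehat{\pB U_3}|\ge|\bar B_3\partial_3\hat U_3|$. The $L^2(-1,0)$ norm of the latter is at least $c|\xi|^{1/2}|\hat\theta|$, and \eqref{U3} finishes the proof.
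\end{proof}

\section{Preliminaries for the a priori estimates}\label{sec_prel}

\subsection{Geometric formulation}

Let $A$ be the Jacobian matrix of $\Phi$, $J=\det A$ and $\mu=JA^{-1}A^{-T}$. Note that $\mu=I$ near $\Sigma_\pm$. The Eulerian divergence and curl of a field $X$ are $J^{-1}\Div(\mu A^TX)$ and $J^{-1}A\curl(A^TX)$, and $X\cdot\mathcal N=(\mu A^TX)_3$ on $\Sigma$. Define
\begin{gather*}
\theta=\dt\eta,\quad v=A^Tu,\quad z=\PP v,\quad w=A^{-1}(u-\dt\Phi),\quad V=u_h|_\Sigma,\quad\beta=A^Tb,\quad k=JA^{-1}j,\\
F=A^T\big(j\times(\bar B+b)\big),\qquad f=A^T\big(u\times\bar B+(u-\dt\Phi)\times b\big).
\end{gather*}

Incompressibility and the two conditions on the normal velocity say that $(I-\PP)\mu v=\cP\theta$. Equivalently,
\begin{equation}\label{eqv}
v+(I-\PP)(\mu-I)v=U:=z+\cP\theta .
\end{equation}
They imply $w_3=0$ on $\Sigma\cup\Sigma_-$. By Lemma \ref{lemC}, the constraints on $b$ say that $\QQ\mu\beta=0$, $\QQ_+\beta=\beta$ and $\cC^*\beta=k\in\JJ$. Define $a\in\VV$ by $\cC a=\QQ_+\mu\beta$. Then
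\begin{equation}\label{eqb}
\beta+\QQ_+(\mu-I)\beta=\cC a,\qquad k=\cC^*\beta,\qquad\beta+\QQ(\mu-I)\beta=\cC S^{-1}k .
\end{equation}
For small $\eta$, these equations determine $v$ from $(\eta,\theta,z)$, and $\beta$ from $(\eta,a)$ or $(\eta,k)$.

The Dirichlet--Neumann operator of the plasma region is
\begin{equation}\label{eqG}
G=\cT^*\mu\big(I+\QQ_-(\mu-I)\big)^{-1}\cT .
\end{equation}
Indeed, $(I+\QQ_-(\mu-I))^{-1}\cT\phi=\nabla\tilde\phi$, where $\Div(\mu\nabla\tilde\phi)=0$, $\tilde\phi|_\Sigma=\phi$ and $\partial_3\tilde\phi|_{\Sigma_-}=0$. Let $\rho=J\tr((\nabla u\,A^{-1})^2)$, and let $\Delta^{-1}$ carry the Dirichlet condition on $\Sigma$ and the Neumann condition on $\Sigma_-$. Define $X$ and $R$ by
\begin{equation}\label{eqR}
X+\QQ_-(\mu-I)X=(I-\QQ_-)F+\nabla\Delta^{-1}\rho,\qquad R=\cT^*F+\cT^*(\mu-I)X+\cH^*\rho .
\end{equation}
In other words, $X=F-\nabla p'$ with $p'|_\Sigma=0$, $\Div(\mu X)=\rho$ and $X_3|_{\Sigma_-}=0$, and $R=(\mu X)_3|_\Sigma$. Finally set
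\[
q=g\eta-\sigma H,\qquad D=\dt+V\cdot\nabla_h,\qquad\square=\dt^2+2V\cdot\nabla_h\dt+V_iV_{i'}\partial_i\partial_{i'} .
\]

\begin{prop}\label{equiv}
For small $\eta$, the problem \eqref{MHD} is equivalent to the following system for $z\in\ran\PP$, $\eta$ of mean zero, and $a\in\VV$ with $k\in\JJ$:
\begin{align}
&\dt z+\PP(\curl z\times w)=\PP F,\label{Rz}\\
&\pi_0(\square\eta+Gq-R)=0,\label{Reta}\\
&\dt a+\kappa\Pi\mu^{-1}k=\Pi f.\label{Ra}
\end{align}
\end{prop}
\begin{proof}
The constraints are encoded in \eqref{eqv} and \eqref{eqb}. Pull back $u$ as a one-form and $b$ as a two-form. The evolution equations become
\[
\dt v+\curl v\times w+\nabla\big(p+\tfrac12|u|^2-u\cdot\dt\Phi\big)=F,\qquad\dt(\mu\beta)=\curl(f-\kappa\mu^{-1}k).
\]
Near $\Sigma_-$ we have $f-\kappa\mu^{-1}k=E$. So the second equation and the condition on $E$ say that $\Pi(f-\kappa\mu^{-1}k)$ lies in $\VV$ and has the same curl as $\dt a$. This is \eqref{Ra}.

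The first equation holds for some $p$ exactly when \eqref{Rz} does. In that case, apply $D$ to $u_3|_\Sigma=D\eta$. This gives $\square\eta=\mathcal N\cdot Du$. The Eulerian divergence of the acceleration is $\rho/J$, and its normal component vanishes on $\Sigma_-$. Hence $\square\eta=R-G(p|_\Sigma)$. The range of $G$ consists of functions of mean zero, and its kernel of constants. So \eqref{Reta} says that $p=q$ on $\Sigma$, after a function of time is subtracted from $p$.
\end{proof}

Let $L$ be the linearization of the map $\eta\mapsto q$:
\[
L=g-\sigma\Div_h\big((|\mathcal N|^{-1}I-|\mathcal N|^{-3}\nabla_h\eta\otimes\nabla_h\eta)\nabla_h\,\cdot\,\big),\qquad\cA=LG .
\]
The flat operators $L_0=g-\sigma\Delta_h$ and $\cA_0=L_0G_0$ are positive on functions of mean zero. Since $L$ commutes with $\pi_0$, \eqref{Reta} is equivalent to
\begin{equation}\label{Rq}
\pi_0\square q+\cA q=\cG:=\pi_0(LR+Q),\qquad Q:=\square q-L\square\eta .
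\end{equation}
Regard $q$ as a function of $\partial^\alpha\eta$, $|\alpha|\le2$, with partial derivatives $q_\alpha$ and $q_{\alpha\alpha'}$. The chain rule gives
\begin{equation}\label{eqQ}
Q=\sum q_\alpha[\square,\partial^\alpha]\eta+\sum q_{\alpha\alpha'}\,D\partial^\alpha\eta\,D\partial^{\alpha'}\eta .
\end{equation}
This expression is at least quadratic, and each term contains $\eta$ or $\theta$. It involves at most two space derivatives of $V$ and $\theta$, and at most three of $\eta$.

\subsection{Linear perturbed formulation}

With $m=\Pi(U\times\bar B)$, the system reads
\begin{equation}\label{pert}
\begin{cases}
\dt z=\PP(k\times\bar B)+N^1\\
\dt\theta+\cA_0\eta=\cT^*(k\times\bar B)+N^2\\
\dt a+\kappa k=m+N^3,\qquad a=S^{-1}k+N^4,
\end{cases}
\end{equation}
where
\begin{align*}
N^1&=\PP(F-k\times\bar B-\curl z\times w),& N^2&=\pi_0\big(\dt\theta-\square\eta+\cA_0\eta-Gq+R-\cT^*(k\times\bar B)\big),\\
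N^3&=\Pi\big(f-U\times\bar B-\kappa(\mu^{-1}-I)k\big),& N^4&=\cC^{-1}(\QQ_+-\QQ)(\mu-I)\beta .
\end{align*}
We measure the interface, the fluid and its acceleration by
\[
\W=|\eta|_{(s+1)}+|\theta|_{(s-1/2)},\qquad\Y=\W+\|z\|_{(s)},\qquad\Z=\|\dt z\|_{(s-3/2)}+|\dt\theta|_{(s-2)}.
\]
The dissipation and the Lipschitz norm are
\[
\D=\|k\|_{(s)}^2+\|\dt a\|_{(s)}^2+\|m\|_s^2+\W^2+\Z^2,\qquad\K=\|z\|_{W^{1,\infty}}+\|w\|_{W^{1,\infty}} .
\]
The first lemma does not use the evolution equations.

\begin{lem}\label{basic}
If $\Y\ls\delta$, then for $r\in\{s-1,s\}$,
\begin{gather}
\|A-I\|_{(s)}+\|\mu^{\pm1}-I\|_{(s)}+\|\dt\mu^{\pm1}\|_{(s-1)}+\|\dt\Phi\|_{(s)}+\|w-z\|_{(s)}\ls\W,\label{b1}\\
\|u-U\|_{(s)}\ls\delta\W,\qquad\|\dt u\|_{(s-3/2)}+\|\dt^2\Phi\|_{(s-3/2)}\ls\Z+\delta\W,\label{b2}\\
\|\beta\|_{(s)}\simeq\|k\|_{(s-1)},\qquad\|\dt\beta\|_{(s-1)}\ls\|\dt a\|_{(s)}+\delta\|k\|_{(s-1)},\label{b3}\\
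\|F-k\times\bar B\|_{(r)}\ls(\W+\|k\|_{(s-1)})\|k\|_{(r)},\qquad\|N^3\|_{(r)}\ls\delta(\W+\|k\|_{(r)}),\label{b4}\\
|R-\cT^*F|_{(r-1/2)}\ls\delta\|F\|_{(r)}+\|\rho\|_{(s-1)},\label{b5}\\
|Gq-\cA_0\eta|_{(s-2)}+|\square\eta-\dt\theta|_{(s-2)}+|Q|_{(s-5/2)}\ls\delta\W,\label{b6}\\
\|(u,w,z)\|_{(s-1)}\ls\sqrt\D,\qquad\|\rho\|_{(s-1)}+\|\curl z\times w\|_{(s-1)}\ls\delta\min\{\Y,\sqrt\D\}.\label{b7}
\end{gather}
In particular $\E\simeq\Y^2+\|k\|_{(s-1)}^2$.
\end{lem}
\begin{proof}
The bounds on $A,\mu,\Phi$ follow from $\|\bar\eta\|_r\ls|\eta|_{r-1/2}$ and Lemma \ref{prod}. By the same lemma, multiplication by $\mu-I$ has norm $O(\W)$ in $\|\cdot\|_{(r)}$ for $s-3/2\le r\le s$. So \eqref{eqv}--\eqref{eqR} are solved by Neumann series in these norms. The same applies to the time derivatives of \eqref{eqv} and \eqref{eqb}, with $\dt\mu\,v$ and $\dt\mu\,\beta$ as additional sources. Together with Section \ref{sec_hodge} and Lemma \ref{prod}, this gives \eqref{b1}--\eqref{b5} and $|(G-G_0)\phi|_{(s-2)}\ls\W|\phi|_{(s-1)}$. Then \eqref{b6} follows from \eqref{eqQ}, because $|\cdot|_{(s-5/2)}$ is an algebra norm for $s>4$.

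The first bound in \eqref{b7} follows from \eqref{m1}, \eqref{b1} and \eqref{b2}, and it gives the bound on $\curl z\times w$. For $\rho$, use the tame product estimate on the term without time derivatives. Since $H^{s-1}\subset W^{1,\infty}$, it gives
\[
\|\nabla u\otimes\nabla u\|_{(s-1)}\ls\|u\|_{(s)}\big(\|u\|_{s-1}+\|\dt u\|_{(s)'}\big).\qedhere
\]
\end{proof}

From here to the end of Section \ref{sec_glob}, we consider an $H^s$ solution on $[0,T]$ such that
\begin{equation}\label{class}
a\in H^{n+1}(0,T;\VV)\cap H^{n+2}(0,T;\VV')
\end{equation}
and
\begin{equation}\label{apriori}
M^2:=\sup_{[0,T]}\E+\int_0^T\D\le\delta^2 .
\end{equation}

\begin{lem}\label{nonlin}
For such a solution,
\begin{gather}
\|N^1\|_{(s-1)}+|N^2|_{(s-2)}\ls\delta\min\{\sqrt\E,\sqrt\D\},\label{n1}\\
\|N^3\|_{(s)}+\|\dt N^4\|_{(s)}+|\cG-L_0\cT^*(k\times\bar B)|_{s-5/2}\ls\delta\sqrt\D,\label{n2}\\
\|N^1\|_0+|N^2|_{-2}+\|N^3\|_0+\|\dt N^4\|_0\ls\|k\|_0+\sqrt{\E_0\D}.\label{n3}
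\end{gather}
\end{lem}
\begin{proof}
The first two lines follow directly from Lemma \ref{basic}. For the third, note that \eqref{eqv} gives
\begin{equation}\label{E0}
\E_0\simeq\|z\|_0^2+|\theta|_{-1/2}^2+|\eta|_1^2+\|\beta\|_0^2 .
\end{equation}
We have $\|F\|_0+\|(\mu^{-1}-I)k\|_0\ls\|k\|_0$. The other terms in $N^1$, $N^3$ and $\dt N^4$ are bounded in $L^2$ by
\[
\|\nabla z\|_{L^\infty}\|w\|_0+\W\|U\|_0+\|b\|_{L^\infty}\|w\|_0+\|\dt\mu\|_{L^\infty}\|\beta\|_0+\|\dt\beta\|_{L^\infty}\|\mu-I\|_0\ls\sqrt{\E_0\D}.
\]
Multiplication by $\mu-I$ has norm $O(\W)$ in $\|\cdot\|_{-3/2}$. Hence $|Gq-\cA_0\eta|_{-2}\ls\W|\eta|_1$. Also $|\square\eta-\dt\theta|_{-2}\ls\|u\|_{s-1}(|\theta|_{-1/2}+|\eta|_1)$. Finally, \eqref{eqR} and $H^1\subset L^6$ give $|R|_{-1/2}\ls\|F\|_0+\|\rho\|_{L^{6/5}}$, and
\[
\|\rho\|_{L^{6/5}}\ls\|u\|_{3/2}^2\ls\|u\|_0\|u\|_3\ls\sqrt{\E_0\D}.\qedhere
\]
\end{proof}

\section{Tangential energy evolution}\label{sec_tan}

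\subsection{Energy evolution of the interface}

In this subsection the operators act on functions of mean zero on $\mt$. The coefficients $(\eta,V)$ may be any functions with
\begin{equation}\label{coef}
|\eta|_{s+1}+|\dt\eta|_{s-1/2}+|V|_{s-1/2}+|\dt V|_{s-5/2}\ls\delta .
\end{equation}
This holds when $\Y\ls\delta$, since $\nu\le2$. Both $G$ and $L$ are symmetric and positive. Thus $\cA$, with domain $H^{7/2}$, is positive and self-adjoint in $H^{1/2}$ for the inner product $\br{G\cdot,\cdot}$. Set
\[
\cM_r=G\cA^{(2r-1)/3},\qquad\cM_r^0=G_0\cA_0^{(2r-1)/3},\qquad\cV=\pi_0V\cdot\nabla_h .
\]
Then $\cM_r$ is symmetric, $\cM_{r-3/2}\cA=\cM_r$, and $\br{\cM_r^0\phi,\phi}\simeq|\phi|_r^2$.

\begin{lem}\label{symm}
Let $-3/2\le r\le s-1$. For $i=0,1$, the operator $\cM_r-\cM_r^0$ has norm $O(\delta)$ from $H^{r+i}$ to $H^{-r+i}$. The operators $\dt\cM_r$ and $\cM_r\cV+\cV^*\cM_r$ have norm $O(\delta)$ from $H^r$ to $H^{-r}$.
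\end{lem}
\begin{proof}
Call an operator $O$ \emph{admissible from $r$ to $r'$} if the following two conditions hold. It differs from its value at $\eta=0$ by $O(\delta)$ as a map $H^{r+i}\to H^{r'+i}$, $i=0,1$. Moreover, $\dt O$ and $[\cV,O]$ are $O(\delta)$ as maps $H^r\to H^{r'}$. Admissibility is preserved by composition.

\emph{Step 1: $G$ and $L$.} On each horizontal plane, $\mu-I$ is $O(\delta)$ in $H^s(\mt)$. By \eqref{eqG}, for $|r-1/2|\le s$ we obtain $\|\Lambda^{r-1/2}\nabla\tilde\phi\|_0\ls|\phi|_r$, and $G-G_0$ is $O(\delta)$ from $H^r$ to $H^{r-1}$.

In the formula $\br{G\phi,\psi}=\int\mu\nabla\tilde\phi\cdot\nabla\tilde\psi$, either one of $\tilde\phi,\tilde\psi$ may be replaced by any function with the same trace on $\Sigma$. Use $V\cdot\nabla_h\tilde\phi$ as an extension of $V\cdot\nabla_h\phi$, do the same for $\psi$, and integrate by parts in $x_h$. This gives
\[
\br{(G\cV+\cV^*G)\phi,\psi}=\int_{\Omega_-}\mu'\nabla\tilde\phi\cdot\nabla\tilde\psi,
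\]
where the entries of $\mu'$ are sums of products $\mu\nabla_hV$ and $V\nabla_h\mu$. The same formula with $\mu'=\dt\mu$ represents $\dt G$. In both cases $\mu'$ is $O(\delta)$ in $H^{s-3/2}(\mt)$ on each plane. Therefore
\begin{equation}\label{GV}
\dt G\text{ and }G\cV+\cV^*G\text{ are $O(\delta)$ from $H^r$ to $H^{r-1}$ if }|r-\tfrac12|\le s-\tfrac32 .
\end{equation}
The same computation on $\mt$ shows that $\dt L$ and $L\cV+\cV^*L$ are $O(\delta)$ from $H^r$ to $H^{r-2}$ if $|r-1|\le s-3/2$. So is $L-L_0$ if $|r-1|\le s$. Finally, $\cV+\cV^*=-\pi_0\Div_hV$ is $O(\delta)$ on $H^r$ for $|r|\le s-3/2$. It follows that $\cA$ is admissible from $r$ to $r-3$ whenever both numbers lie in $\mathcal I=[3/2-s,s-1]$.

\emph{Step 2: powers of $\cA$.} Let $0<|\gamma|<1$, and let $r_1$ and $r_2=r_1-3\gamma$ be interior points of $\mathcal I$. Choose $r$ with $r_1,r_2\in(r-3,r)\subset\mathcal I$, and write $r_1=r-3\alpha_1$ and $r_2=r-3+3\alpha_2$. Then $0<\alpha_1,\alpha_2<1$ and $\alpha_1+\alpha_2=1-\gamma$. For $\tau>0$ put $\mathsf R=(\tau+\cA)^{-1}$ and $\mathsf R_0=(\tau+\cA_0)^{-1}$. Since $\mathsf R_0:H^{r-3}\to H^r$ is bounded uniformly in $\tau$,
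\[
\mathsf R=(I+\mathsf R_0(\cA-\cA_0))^{-1}\mathsf R_0=\mathsf R_0(I+(\cA-\cA_0)\mathsf R_0)^{-1}.
\]
Thus each of $\mathsf R-\mathsf R_0$, $\dt\mathsf R=-\mathsf R(\dt\cA)\mathsf R$ and $[\cV,\mathsf R]=-\mathsf R[\cV,\cA]\mathsf R$ has the form $\mathsf R_0K_\tau\mathsf R_0$, with $K_\tau$ of norm $O(\delta)$ from $H^r$ to $H^{r-3}$. By the resolvent formula for fractional powers, each of $\cA^\gamma-\cA_0^\gamma$, $\dt\cA^\gamma$ and $[\cV,\cA^\gamma]$ equals
\[
-\frac{\sin\pi\gamma}{\pi}\int_0^\infty\tau^\gamma\,\mathsf R_0K_\tau\mathsf R_0\,d\tau
\]
with the corresponding $K_\tau$. For $0<\alpha<1$ one has $\int_0^\infty\tau^{1-2\alpha}(\tau+x)^{-2}d\tau=c_\alpha x^{-2\alpha}$. The Cauchy--Schwarz inequality and Plancherel's theorem therefore give
\[
\int_0^\infty\tau^\gamma|\mathsf R_0\phi|_r|\mathsf R_0\psi|_{3-r}\,d\tau\ls|\phi|_{r-3\alpha_1}|\psi|_{3-r-3\alpha_2}=|\phi|_{r_1}|\psi|_{-r_2}.
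\]
For $\cA^\gamma-\cA_0^\gamma$ the argument also works with $r+1$ in place of $r$. So $\cA^\gamma$ is admissible from $r_1$ to $r_2$. Composition removes the restriction $|\gamma|<1$. If $\gamma>1$, the value $r_1=s-1$ is allowed too, by applying $\cA$ first.

\emph{Step 3.} Let $\gamma=(2r-1)/3$. By Step 2, $\cA^\gamma$ is admissible from $r$ to $1-r$. The lemma follows from \eqref{GV} at the exponent $1-r$ and the identity
\[
\cM_r\cV+\cV^*\cM_r=(G\cV+\cV^*G)\cA^\gamma-G[\cV,\cA^\gamma].\qedhere
\]
\end{proof}

\begin{prop}\label{wave}
Assume \eqref{coef}. For $\Psi\in L^1(0,T;H^{s-5/2})$ and data in $H^{s-1}\times H^{s-5/2}$, the equation $\pi_0\square\phi+\cA\phi=\Psi$ has a unique solution with $(\phi,\dt\phi)\in C([0,T];H^{s-1}\times H^{s-5/2})$. Let $\xi=\dt\phi+\cV\phi$ and $r\in\{0,s-1\}$. Then
\begin{gather}
W_r:=\br{\cM_{r-3/2}\xi,\xi}+\br{\cM_r\phi,\phi}\simeq|\phi|_r^2+|\dt\phi|_{r-3/2}^2,\nonumber\\
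\Big|\dtt W_r-2\br{\cM_{r-3/2}\xi,\Psi}\Big|\ls\delta W_r.\label{Wr}
\end{gather}
\end{prop}
\begin{proof}
The equation is the system
\[
\dt\phi+\cV\phi=\xi,\qquad\dt\xi+\cV\xi+\cA\phi=\Psi+\pi_0(DV\cdot\nabla_h\phi),
\]
and $|DV\cdot\nabla_h\phi|_{r-3/2}\ls\delta|\phi|_r$. In the derivative of $W_r$, the terms $\br{\cM_r\phi,\xi}$ and $\br{\cM_{r-3/2}\xi,\cA\phi}$ cancel. Lemma \ref{symm} bounds the remaining terms and gives \eqref{Wr}. This computation is justified if $(\phi,\xi)\in L^2(H^{r+1}\times H^{r-1/2})$. It thus proves \eqref{Wr} for $r=0$, and uniqueness among solutions bounded in $H^{s-1}\times H^{s-5/2}$.

Let $r=s-1$, and add $\epsilon\Lambda^2\phi$ and $\epsilon\Lambda^2\xi$ to the left sides of the system. The other terms have order $3/2$ in the scale $H^r\times H^{r-3/2}$. So the regularized system is parabolic, and its solution has the regularity just required. By the case $i=1$ of Lemma \ref{symm}, the new terms have the good sign in the derivative of $W_r$. A weak limit as $\epsilon\to0$ is a solution with
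\[
e^{-C\delta t}W_r(t)\le W_r(0)+2\int_0^te^{-C\delta\tau}\br{\cM_{r-3/2}\xi,\Psi}\,d\tau .
\]
By uniqueness, the same inequality holds from any initial time and in both directions of time. Hence $W_r$ is absolutely continuous and satisfies \eqref{Wr}. Weak continuity of the solution and continuity of $W_r$ give strong continuity.
\end{proof}

\subsection{Energy evolution at the top level}

For $z=\PP z$ we have
\begin{equation}\label{defB}
\PP(\curl z\times w)=w\cdot\nabla z+\mathcal Bz,\qquad\mathcal Bz:=\PP(z_i\nabla w_i)-(I-\PP)(w\cdot\nabla z).
\end{equation}
The curl and the divergence of $\mathcal Bz$ are bilinear in $\nabla z$ and $\nabla w$. Its normal component vanishes on $\Sigma\cup\Sigma_-$, because $z_3$ and $w_3$ do. By (H3),
\begin{equation}\label{estB}
\|\mathcal Bz\|_s\ls\|z\|_{W^{1,\infty}}\|w\|_s+\|w\|_{W^{1,\infty}}\|z\|_s,\qquad\|\mathcal Bz\|_1\ls\|w\|_s\|z\|_1 .
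\end{equation}
We abbreviate
\[
\X=\E(0)+\int_0^T(\K\E+\delta\D).
\]

\begin{prop}\label{tan}
One has
\[
\sup_{[0,T]}\big(\|\Lambda^sz\|_0^2+|\eta|_{s+1}^2+|\theta|_{s-1/2}^2+\|\Lambda^sS^{-1}k\|_1^2\big)+\int_0^T\|\Lambda^sk\|_0^2\ls\X .
\]
\end{prop}
\begin{proof}
Let $\Gamma$ be the horizontal Fourier multiplier that equals $\cA_0^{s/3}$ on nonzero modes and $1$ on the zero mode. It is elliptic of order $s$. The Kato--Ponce estimate \cite[Section 3.6]{T},
\[
|[\Gamma,\phi]\psi|_0\ls\|\phi\|_{W^{1,\infty}}|\psi|_{s-1}+|\phi|_s\|\psi\|_{L^\infty},
\]
applied on each plane gives $\|[\Gamma,w]\cdot\nabla z\|_0\ls\K\sqrt\E$. By \eqref{b4}, $\|F-k\times\bar B\|_s\ls\D$. The $L^2$ identity for the transport equation of $\Gamma z$, together with \eqref{estB}, now gives
\[
\frac12\dtt\|\Gamma z\|_0^2=\br{\Gamma z,\Gamma k\times\bar B}+O(\K\E+\delta\D).
\]

Apply Proposition \ref{wave} to \eqref{Rq}. Since $\dt q=L\theta$, we have $W_{s-1}\simeq|\eta|_{s+1}^2+|\theta|_{s-1/2}^2$ and $|\xi-L_0\theta|_{s-5/2}\ls\delta\W$. Moreover $\cM^0_{s-5/2}L_0^2=G_0^{-1}\Gamma^2$. Hence \eqref{Wr}, Lemma \ref{symm} and \eqref{n2} give
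\[
\frac12\dtt W_{s-1}=\br{\Gamma\cP\theta,\Gamma k\times\bar B}+O(\delta\D).
\]

Finally, $\dt S^{-1}k+\kappa k=m+N^3-\dt N^4$, and all terms lie in $L^2(0,T;H^s)$. By \eqref{n2},
\[
\frac12\dtt\br{S^{-1}\Gamma k,\Gamma k}+\kappa\|\Gamma k\|_0^2=\br{\Gamma U\times\bar B,\Gamma k}+O(\delta\D).
\]
The three quadratic terms on the right sides add up to zero, since $U=z+\cP\theta$. It remains to integrate in time and to note that $\br{S^{-1}\Gamma k,\Gamma k}\simeq\|\Lambda^sS^{-1}k\|_1^2\ls\|k\|_{s-1}^2$.
\end{proof}

\section{Improved estimates}\label{sec_imp}

\subsection{Dissipation estimates of $\eta$ and $m$}

\begin{lem}\label{obs}
Let $r\in\{0,s\}$ and $0\le t\le T$. Set
\[
I_r=\|\Lambda^rk\|_0+\|\Lambda^{r-3/2}N^1\|_0+|N^2|_{r-2}+\|\Lambda^r(N^3-\dt N^4)\|_0 .
\]
Then
\begin{multline*}
\int_t^T\big(\|\Lambda^rm\|_0^2+|\eta|_{r+1}^2+|\theta|_{r-1/2}^2\big)\\
\ls\sup_{[t,T]}\big(\|\Lambda^rS^{-1}k\|_0^2+\|\Lambda^rz\|_0^2+|\eta|_{r+1}^2+|\theta|_{r-1/2}^2\big)+\int_t^TI_r^2 .
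\end{multline*}
\end{lem}
\begin{proof}
Only the linear system \eqref{pert} is used, and it commutes with $\Lambda$. So we may take $r=0$. Put $a^0=S^{-1}k$ and $\mathcal O\phi=\Pi(\cP\phi\times\bar B)$. By \eqref{pert},
\[
\|\dt a^0-m\|_0+\|\Lambda^{3/2}a^0\|_0+\|\dt z\|_{-3/2}+|\dt\theta+\cA_0\eta|_{-2}\ls I_0 .
\]
In particular $\|\dt m\|_{-3/2}\ls I_0+|\eta|_1$. We also have $\|\Lambda^{3/2}\mathcal O\eta\|_0\ls|\eta|_1$, and $|\theta|_{-1/2}\simeq\|\mathcal O\theta\|_0$ by Lemma \ref{lemm}. Consider the three identities
\begin{align*}
\|m\|_0^2&=\dtt\br{a^0,m}-\br{a^0,\dt m}-\br{\dt a^0-m,m},\\
\|\mathcal O\theta\|_0^2&=-\dtt\br{z\times\bar B,\mathcal O\eta}+\br{\dt z\times\bar B,\mathcal O\eta}+\br{m,\mathcal O\theta},\\
\br{L_0\eta,\eta}&=-\dtt\br{G_0^{-1}\theta,\eta}+\br{G_0^{-1}(\dt\theta+\cA_0\eta),\eta}+\br{G_0^{-1}\theta,\theta}.
\end{align*}
Integrate them over $[t,T]$ and use them in this order. Each of $\int\|m\|_0^2$, $\int|\theta|_{-1/2}^2$ and $\int|\eta|_1^2$ is then bounded by the supremum in the statement plus $\int(I_0^2+I_0|\eta|_1)$, up to a constant. Young's inequality absorbs the last term.
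\end{proof}

By Lemma \ref{nonlin}, $I_s\ls\|\Lambda^sk\|_0+\delta\sqrt\D$. So Proposition \ref{tan} and Lemma \ref{obs} give
\begin{equation}\label{obss}
\int_0^T\big(\|\Lambda^sm\|_0^2+|\eta|_{s+1}^2+|\theta|_{s-1/2}^2\big)\ls\X .
\end{equation}

\subsection{Estimates of the time derivatives}

The next lemma concerns \eqref{Ra} alone and does not assume \eqref{apriori}. It will be used again in Section \ref{sec_lwp}. We note first that, by \eqref{b1},
\begin{equation}\label{mult}
\|\dt^l(A^{\pm1}-I)\|_\nu+\|\dt^l(\mu^{\pm1}-I)\|_\nu\ls\delta\qquad(0\le l\le n).
\end{equation}
Since $\nu>3/2$, these functions are multipliers on $L^2$ and on $H^1$. As $\mu=I$ near $\Sigma_-$, the symmetric operator $\Pi(\mu^{-1}-I)$ is $O(\delta)$ on $\VV$, $\JJ$ and $\VV'$, together with $n$ time derivatives.

\begin{lem}\label{mag}
Let $\sup\Y\ls\delta$ and $\Z\in L^2(0,T)$, and let $a$ solve \eqref{Ra} in the class \eqref{class}. Then $y=\dt^{n+1}a$ satisfies, for almost every $t$,
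\begin{gather}
\|k\|_{(s-1)}\ls\|y\|_0+\Y,\qquad\|k\|_{(s)}\ls\|y\|_1+\Y,\label{mag1}\\
\|\dt a\|_{(s)}+\|\dt k\|_{(s)'}\ls\|y\|_1+\Z+\delta(\W+\|k\|_{(s)}),\label{mag2}\\
\dtt\|y\|_0^2+\kappa\|\cC y\|_0^2\ls(1+\|k\|_{(s-1)}^2)\Z^2+\delta^2(\W^2+\|k\|_{(s)}^2).\label{mag3}
\end{gather}
\end{lem}
\begin{proof}
From $\kappa k=(\Pi\mu^{-1})^{-1}(\Pi f-\dt a)$ we first get $k\in L^\infty(L^2)$, and so $\beta\in L^\infty(H^1)$. It follows that $f$, and hence $k$, lies in $H^n(0,T;L^2)$. At a fixed time, the fields $k_l=\dt^lk$ solve
\begin{equation}\label{tri}
\kappa k_l+S^{-1}k_{l+1}=\dt^l(m+N^3-\dt N^4)\quad(0\le l<n),\qquad\kappa k_n=\dt^n(m+N^3)-y .
\end{equation}

We claim that, for $r\in\{s-1,s\}$ and $l<n$,
\begin{equation}\label{N4}
\|\dt^{l+1}N^4\|_{r-\nu l}\ls\delta\|k\|_{(r)} .
\end{equation}
For $r=s-1$ this follows from $\|N^4\|_{(s+1)}\ls\delta\|\beta\|_{(s)}$ and $\nu\le2$. For $r=s$, differentiate the last equation in \eqref{eqb}:
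\[
\dt\beta+\QQ(\mu-I)\dt\beta=\cC S^{-1}\dt k-\QQ(\dt\mu\,\beta).
\]
Using $\nu\le2$ again, we obtain $\|\dt^{l+1}\beta\|_{s-1-\nu l}\ls\|k\|_{(s)}$ for $l<n$. With \eqref{b1} this proves \eqref{N4}.

The left side of \eqref{tri} is triangular. It is invertible on $\prod_l(\JJ\cap H^{r-\nu l})$ for $r=s-1,s$, and also on $\JJ^{n+1}$. The right side is affine in $(k_0,\dots,k_n)$. Its linear part is $O(\delta)$ on each of these spaces, by \eqref{b4}, \eqref{N4} and \eqref{mult}. The unique solution in $\JJ^{n+1}$ therefore belongs to the smaller spaces, and \eqref{mag1} holds.

Now use only the equations with $l\ge1$, and $\|\dt m\|_{(s)'}\ls\Z$. This bounds $\|\dt k\|_{(s)'}$ as in \eqref{mag2}. The bound on $\dt a$ follows from $\dt^{l+1}a=S^{-1}k_{l+1}+\dt^{l+1}N^4$ for $l<n$.

Since $k=\cC^*\beta=Sa-\cC^*(\mu-I)\beta$, differentiating \eqref{Ra} gives
\begin{multline}\label{eqy}
\dt y+\kappa Sy=\Pi\dt^{n+1}f-\kappa\Pi[\dt^{n+1},\mu^{-1}]k\\
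-\kappa\Pi(\mu^{-1}-I)\cC^*\dt^{n+1}\beta+\kappa\cC^*\dt^{n+1}\big((\mu-I)\beta\big).
\end{multline}
In $\VV'$ the first term on the right is bounded by $\|\dt f\|_{(s-3/2)}$, the second by $\delta\|k\|_{(s-1)}$, and the last two by $\delta(\|\beta\|_{(s-1)}+\|\dt\beta\|_{(s-1)})$. By \eqref{b2} and \eqref{b3}, their sum is at most a constant times
\[
(1+\|k\|_{(s-1)})\Z+\delta\big(\W+\|k\|_{(s)}+\|\dt a\|_{(s)}\big).
\]
Pair \eqref{eqy} with $y$ and use \eqref{mag2} to obtain \eqref{mag3}.
\end{proof}

We return to the solution satisfying \eqref{apriori}, and put $\X'=\X+\int_0^T\|k\|_{(s-1)}^2$.

\begin{prop}\label{time}
One has
\begin{equation}\label{time1}
\sup_{[0,T]}\|y\|_0^2+\int_0^T\big(\W^2+\Z^2+\|\dt a\|_{(s)}^2+\|\dt k\|_{(s)'}^2\big)\ls\X'
\end{equation}
and
\begin{equation}\label{time2}
\sqrt\E\ls\|z\|_s+|\eta|_{s+1}+|\theta|_{s-1/2}+\|k\|_{(s)'}+\|y\|_0 .
\end{equation}
\end{prop}
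\begin{proof}
Since $\nu\ge3/2$,
\[
|\dt^{l+1}\eta|_{s+1-\nu(l+1)}+|\dt^{l+1}\theta|_{s-1/2-\nu(l+1)}\le|\dt^l\theta|_{s-1/2-\nu l}+|\dt^{l+1}\theta|_{s-2-\nu l}.
\]
Differentiate the first two equations of \eqref{pert} in time and argue by induction on $l$. With \eqref{n1}, this gives
\begin{align*}
\W+\Z&\ls|\eta|_{s+1}+|\theta|_{s-1/2}+\|k\|_{(s-1)}+\delta\sqrt\D,\\
\Y&\ls\|z\|_s+|\eta|_{s+1}+|\theta|_{s-1/2}+\|k\|_{(s)'}+\delta\sqrt\E .
\end{align*}
The first line, \eqref{obss}, \eqref{mag3} and \eqref{mag2} give \eqref{time1}. The second line and \eqref{mag1} give \eqref{time2}.
\end{proof}

\subsection{Estimates of the normal derivatives}

\begin{prop}\label{normal}
One has $\displaystyle\sup_{[0,T]}\|z\|_s^2+\int_0^T(\|m\|_s^2+\|k\|_s^2)\ls\X'$.
\end{prop}
\begin{proof}
Let $\zeta=\pB\curl z$. Since $\curl m=\pB U$ and $\Div m=0$, we have $\zeta=-\Delta m$. Also $\pB\Delta z=-\curl\zeta$. Lemma \ref{nonchar} gives
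\begin{equation}\label{zeta}
\|m\|_s\ls\|\zeta\|_{s-2}+\|\Lambda^sm\|_0,\qquad\|z\|_s\ls\|\zeta\|_{s-2}+\|\Lambda^sz\|_0 .
\end{equation}
Apply $\pB\curl$ to \eqref{Rz}. The linear term on the right is $\pB^2k$, in which we substitute $\kappa k=m-\dt a+N^3$. The result is
\[
\dt\zeta+w\cdot\nabla\zeta+\frac{\bar B_3^2}\kappa\zeta=\frac1\kappa(\pB^2-\bar B_3^2\Delta)m-\frac1\kappa\pB^2\dt a+N^5 .
\]
Here $N^5$ consists of second derivatives of $N^3$ and of $F-k\times\bar B$, and of products $\nabla w\nabla^2z$ and $\nabla^2w\nabla z$. Since $H^{s-2}$ is an algebra, \eqref{b4} and \eqref{b7} give $\|N^5\|_{s-2}\ls\delta\sqrt\D$. The operator $\pB^2-\bar B_3^2\Delta$ does not contain $\partial_3^2$. By Lemma \ref{nonchar} and \eqref{zeta}, for any $\epsilon>0$,
\[
\|(\pB^2-\bar B_3^2\Delta)m\|_{s-2}\le C\|\Lambda m\|_{s-1}\le\epsilon\|\zeta\|_{s-2}+C_\epsilon\|\Lambda^sm\|_0 .
\]
For small $\delta$ and $\epsilon$, Lemma \ref{transport} and Young's convolution inequality yield
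\[
\sup_{[0,T]}\|\zeta\|_{s-2}^2+\int_0^T\|\zeta\|_{s-2}^2\ls\E(0)+\int_0^T\big(\|\Lambda^sm\|_0^2+\|\dt a\|_s^2+\delta^2\D\big).
\]
The right side is $O(\X')$ by \eqref{obss} and \eqref{time1}. We conclude with \eqref{zeta}, Proposition \ref{tan} and $\kappa k=m-\dt a+N^3$.
\end{proof}

\section{Global energy estimates}\label{sec_glob}

In this section $T\ge T_0$, where $T_0>0$ is the constant of Theorem \ref{lwp} below.

\subsection{Boundedness estimates}

\begin{prop}\label{bdd}
One has $M^2\ls\E(0)+M^2\int_0^T\K$.
\end{prop}
\begin{proof}
The fundamental theorem of calculus gives $\sup\|k\|_{(s)'}^2\ls\E(0)+\int_0^T\|k\|_{(s)}^2$. Hence Propositions \ref{tan}, \ref{time} and \ref{normal} give $M^2\ls\X'$. It remains to remove the lower order term from $\X'$. By Lemma \ref{lemC} and interpolation in space,
\[
\|k\|_{(s-1)}\le\epsilon\|k\|_{(s)}+C_\epsilon\sum_{l\le n}\|\dt^lS^{-1}k\|_0 .
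\]
By interpolation in time, with constants that are uniform for $T\ge T_0$,
\[
\sum_{l\le n}\int_0^T\|\dt^lS^{-1}k\|_0^2\le\epsilon'\int_0^T\|\dt^{n+1}S^{-1}k\|_0^2+C_{\epsilon'}\int_0^T\|S^{-1}k\|_0^2 .
\]
Here $\|\dt^{n+1}S^{-1}k\|_0\le\|\dt a\|_{(s)}+\|\dt N^4\|_{(s)}\ls\sqrt\D$, and $\int_0^T\|k\|_0^2\ls\E(0)$ by \eqref{law}. Choose $\epsilon$ and then $\epsilon'$ small. For small $\delta$, all the resulting multiples of $\int_0^T\D$ are absorbed by $M^2$.
\end{proof}

\subsection{Decay estimates}

For $0\le r\le s$ let
\[
\D_r=\|m\|_r^2+\|k\|_r^2+|\eta|_{r+1}^2+|\theta|_{r-1/2}^2 .
\]

\begin{prop}\label{decay}
For $0\le t\le T$ and $0\le r\le s$,
\[
\E_0(t)\ls M^2(1+t)^{-s},\qquad\int_t^T\D_r\ls M^2(1+t)^{-(s-r)},\qquad\int_0^T\K\ls M .
\]
\end{prop}
\begin{proof}
By \eqref{law}, $\E_0$ is nonincreasing and $\int_t^T\|k\|_0^2\ls\E_0(t)$. Apply Lemma \ref{obs} with $r=0$. Using \eqref{n3}, \eqref{E0} and $\|S^{-1}k\|_0\ls\|\beta\|_0$, we find
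\begin{equation}\label{tail}
\int_t^T\D_0\ls\E_0(t)+\int_t^T\E_0\D\ls\E_0(t).
\end{equation}
By \eqref{m1} and interpolation between $\|U\|_{-1}$ and $\|\Lambda^sU\|_0$,
\[
\E_0\ls\|U\|_0^2+\D_0\ls M^{2/(s+1)}\D_0^{s/(s+1)} .
\]
We may assume $M>0$, and we put $e=\E_0/M^2$. For $2t\le T$, monotonicity and \eqref{tail} give
\[
t\,e(2t)^{1+1/s}\le\int_t^{2t}e^{1+1/s}\ls e(t),\qquad\text{that is,}\qquad\big(t^se(2t)\big)^{1+1/s}\ls t^se(t).
\]
Taking suprema shows that $t^se(t)\ls1$. Since also $e\ls1$, the first bound follows. The second follows from \eqref{tail}, $\D_r\ls\D_0^{1-r/s}\D^{r/s}$ and H\"older's inequality.

For the third take $r=1+s/2$. Since $s>4$, we have $r>3$ and $s-r>1$. By \eqref{m2} and \eqref{eqv},
\[
\K\ls\|U\|_{W^{1,\infty}}+\|z-U\|_3+\|w-U\|_3\ls\|m\|_r+|\theta|_{5/2}+|\eta|_{7/2}\ls\sqrt{\D_r}.
\]
By the Cauchy--Schwarz inequality, the integral of $\K$ over the set $\{2^i\le1+t\le2^{i+1}\}$ is $O(M2^{-i(s-r-1)/2})$. These bounds are summable over $i\ge0$.
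\end{proof}

\subsection{The a priori estimates}

Propositions \ref{bdd} and \ref{decay} give $M^2\ls\E(0)+M^3$. We have proved the following.

\begin{thm}\label{apth}
There are constants $\delta>0$ and $C_1\ge1$ with this property. If an $H^s$ solution on $[0,T]$, $T\ge T_0$, satisfies \eqref{class} and \eqref{apriori}, then $M^2\le C_1\E(0)$ and $\E_0(t)\ls\E(0)(1+t)^{-s}$ on $[0,T]$.
\end{thm}

\section{Local well-posedness}\label{sec_lwp}

The local theory of \cite{WX} requires smallness in $H^8$, so we construct the solutions directly. Let the data be compatible of order $n$, with $\E(0)\le\varepsilon^2$ for a small $\varepsilon>0$. Let $0<T\le1$.

\subsection{The initial data}

The data determine $\dt^l(\eta,\theta,z,a,k)(0)$ for $l\le n$, with $\dt^la(0)\in\VV$. By Lemma \ref{lemC}, the first condition in \eqref{comp} says that $\dt^l(\cC^*\beta)(0)=\dt^lk(0)\in\JJ$ for $l\le n$. By the second condition and the proof of Proposition \ref{equiv}, the equations \eqref{Rz}--\eqref{Ra} and their first $n-1$ time derivatives hold at $t=0$. The $n$-th derivative of \eqref{Ra} then defines $\dt^{n+1}a(0)\in\JJ$, with norm $O(\varepsilon)$.

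Let $\Theta=C_*\varepsilon$, where $C_*$ is a large constant and $\Theta\le\delta$. Let $\mathbb X$ be the set of pairs $(\eta,z)$ on $[0,T]$ such that $\eta=\pi_0\eta$, $z=\PP z$, the derivatives $\dt^l(\eta,\theta,z)(0)$, $l\le n$, have the above values, and
\[
\sup_{[0,T]}\Y+\|\Z\|_{L^2(0,T)}\le\Theta .
\]
This set is not empty if $C_*$ is large. Indeed, as in \cite[Appendix A.2]{WX}, choose $\chi_l\in C_c^\infty(\mathbb R)$ with $\chi_l^{(i)}(0)=\delta_{il}$, and take
\[
\theta=\sum_{l\le n}\chi_l(t\Lambda^\nu)\Lambda^{-\nu l}\dt^l\theta(0),\qquad\eta=\eta_0+\int_0^t\theta .
\]
For $z$, extend the data to $\mt\times\mathbb R$, use $(1-\Delta)^{1/2}$ in place of $\Lambda$, restrict, and apply $\PP$. Integration in time gains $\nu$ derivatives, and the $L^2$ norm in time gains $\nu/2$. This gives the required bounds.

\subsection{The magnetic system}

\begin{lem}\label{magex}
For $(\eta,z)\in\mathbb X$, the equation \eqref{Ra} with the given initial value has a unique solution in $L^2(0,T;\VV)\cap H^1(0,T;\VV')$. It belongs to the class \eqref{class}, its initial time derivatives are those found above, and
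\begin{equation}\label{magloc}
\sup_{[0,T]}\|k\|_{(s-1)}^2+\int_0^T\big(\|k\|_{(s)}^2+\|\dt a\|_{(s)}^2\big)\ls\Theta^2 .
\end{equation}
\end{lem}
\begin{proof}
We use Lions' theorem in the following form; see \cite[\S\S26--27]{Wl}. Let $\mathcal S(t):\VV\to\VV'$ be uniformly coercive and Lipschitz in $t$. For $\phi(0)\in\JJ$ and $\psi\in L^2(\VV')$, the equation $\dt\phi+\mathcal S\phi=\psi$ has a unique solution in $L^2(\VV)\cap H^1(\VV')$. If also $\psi\in H^1(\VV')$, $\phi(0)\in\VV$ and $\psi(0)-\mathcal S(0)\phi(0)\in\JJ$, then $\dt\phi$ lies in the same class, as one sees by taking difference quotients.

With $\beta$ and $b$ given by the first equation in \eqref{eqb}, the equation \eqref{Ra} has this form for
\[
\mathcal Sa=\kappa\Pi\mu^{-1}\cC^*\beta-\Pi A^T\big((u-\dt\Phi)\times b\big),\qquad\psi=\Pi A^T(u\times\bar B).
\]
By \eqref{b2}, $\psi\in H^{n+1}(\VV')$. By \eqref{mult} and $\|\dt^l(u-\dt\Phi)\|_1\ls\delta$, the operators $\dt^l(\mathcal S-\kappa S)$ are $O(\delta)$ from $\VV$ to $\VV'$ for $l\le n$. We apply the theorem successively to
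\[
\dt(\dt^la)+\mathcal S\dt^la=\dt^l\psi-[\dt^l,\mathcal S]a,\qquad l=0,\dots,n .
\]
The conditions at $t=0$ were checked in the previous subsection. For $l\le n-1$ the right side is in $H^1(\VV')$ by the preceding step. This gives $a\in H^n(\VV)$.

For $l=n$ we need in addition $(\dt^{n+1}\mathcal S)a\in L^2(\VV')$. Since $n\ge2$, we know that $\dt a\in L^\infty(\VV)$. Then \eqref{Ra} and \eqref{eqb}, used twice, give $k\in L^\infty(H^1)$ and $\beta\in L^\infty(H^2)$. The only new terms are those in which all $n+1$ derivatives fall on one coefficient. They contain $\dt^{n+1}A$ or $\dt^{n+1}\mu$, which are bounded in $L^2$, multiplied by $k$ or $\beta$. Or they contain $\dt^{n+1}(u-\dt\Phi)$, whose norm $\|\cdot\|_{-1/2}$ is square integrable, multiplied by $\beta$. All these products lie in $L^2(\VV')$, and $\dt^{n+1}\mu\,\beta$ lies in $L^2(L^2)$. This proves \eqref{class}.

Finally, insert \eqref{mag1} in \eqref{mag3} and integrate. Since $\Theta$ and $\delta$ are small, $\sup\|y\|_0^2+\int\|y\|_1^2\ls\Theta^2$. Now \eqref{mag1} and \eqref{mag2} give \eqref{magloc}.
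\end{proof}

\subsection{The iteration}

Given $(\eta,z)\in\mathbb X$, take $a$ from Lemma \ref{magex}, and form $w,V,\cA,F,\cG$. By Lemma \ref{basic} and \eqref{magloc},
\begin{equation}\label{FG}
\sup_{[0,T]}\big(\|F\|_{(s-1)}^2+|\cG|_{(s-7/2)}^2\big)+\int_0^T\big(\|F\|_{(s)}^2+|\cG|_{(s-5/2)}^2\big)\ls\Theta^2 .
\end{equation}
Integrating from $t=0$, we also get
\begin{equation}\label{FG2}
\sup_{[0,T]}\big(\|F\|_{(s)'}+|\cG|_{(s-5/2)'}\big)\ls\varepsilon+T^{1/2}\Theta .
\end{equation}
With the given initial data, solve the linear problems
\begin{equation}\label{lin}
\dt\tilde z+\PP(\curl\tilde z\times w)=\PP F,\qquad\pi_0\square\tilde q+\cA\tilde q=\cG .
\end{equation}
The second is covered by Proposition \ref{wave}. For the first, solve $\dt\tilde z+w\cdot\nabla\tilde z+\mathcal B\PP\tilde z=\PP F$ in $C([0,T];H^s)$, using Lemma \ref{transport} and \eqref{estB}. By \eqref{defB}, the field $z'=(I-\PP)\tilde z$ satisfies $\dt z'+(I-\PP)(w\cdot\nabla z')=0$. It vanishes by the $L^2$ estimate.

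The map $\eta\mapsto g\eta-\sigma H$ is analytic near $0$ from $|\cdot|_{(s+1)}$ to $|\cdot|_{(s-1)}$, and its derivative $L_0$ is invertible on functions of mean zero. Let $\tilde\eta$ be the small preimage of $\tilde q$, and let $\tilde L$ be the corresponding linearization. Then
\begin{equation}\label{conv}
\tilde\theta=\tilde L^{-1}\dt\tilde q,\qquad\dt\tilde\theta=\tilde L^{-1}\big(\dt^2\tilde q-(\dt\tilde L)\tilde\theta\big).
\end{equation}

For two elements of $\mathbb X$, a dot will denote the difference of the corresponding quantities. Define their distance by
\[
\mathrm d=\sup_{[0,T]}\big(|\dot\eta|_2+|\dot\theta|_{1/2}+\|\dot z\|_1\big)+\|Z\|_{L^2(0,T)},\qquad Z=\|\dt\dot z\|_{-1/2}+|\dt\dot\theta|_{-1}.
\]
By weak compactness, $\mathbb X$ is complete for this distance. The initial values pass to the limit because $\Z$ is bounded in $L^2$.

\begin{prop}\label{contr}
There are $C_*$ and $T_0\in(0,1]$ such that, for small $\varepsilon$ and $T\le T_0$, the map $(\eta,z)\mapsto(\tilde\eta,\tilde z)$ is a contraction of $\mathbb X$.
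\end{prop}
\begin{proof}
\emph{The map preserves $\mathbb X$.} By Lemma \ref{transport}, Proposition \ref{wave} and \eqref{FG},
\[
\|\tilde z\|_s+|\tilde q|_{s-1}+|\dt\tilde q|_{s-5/2}\ls\varepsilon+T^{1/2}\Theta .
\]
Differentiate \eqref{lin} in time and argue by induction, as in Proposition \ref{time}. By \eqref{FG2}, the same bound holds for $\|\tilde z\|_{(s)}+|\tilde q|_{(s-1)}+|\dt\tilde q|_{(s-5/2)}$. By \eqref{lin} and \eqref{FG}, we then have $\|\dt\tilde z\|_{(s-1)}+|\dt^2\tilde q|_{(s-4)}\ls\Theta$ uniformly in time. With \eqref{conv} it follows that
\[
\sup_{[0,T]}\tilde\Y+\|\tilde\Z\|_{L^2(0,T)}\le C(\varepsilon+T^{1/2}\Theta)\le\Theta,
\]
if $C_*\ge2C$ and $2CT_0^{1/2}\le1$. The initial time derivatives of $(\tilde\eta,\tilde z)$ obey the same recursion as the prescribed ones, so they agree with them.

\emph{The map contracts.} By Lemma \ref{diff},
\begin{gather*}
\|\dot A\|_1+\|\dot\mu\|_1+\|\dt\dot A\|_0+\|\dt\dot\mu\|_0+\|\dot u\|_1+\|\dot w\|_1+|\dot V|_{1/2}+\|\dot\rho\|_0+|\dot Q|_{-3/2}\ls\mathrm d,\\
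\|\dt\dot u\|_{-1/2}+\|\dt^2\dot\Phi\|_{-1/2}\ls\mathrm d+Z .
\end{gather*}
The fields $k,\beta,u,\dt\Phi,\mu-I$ and their first time derivatives are $O(\Theta)$ in $H^\nu$. So they are small multipliers on $L^2$ and $H^1$. Taking differences in \eqref{eqb} and \eqref{Ra}, we obtain
\[
\|\dot k\|_i\ls\|\dt\dot a\|_i+\mathrm d\quad(i=0,1),\qquad\|\dot\beta\|_1\ls\|\dot k\|_0+\mathrm d,\qquad\|\dt\dot\beta\|_0\ls\|\dt\dot a\|_1+\mathrm d .
\]
Now take the difference of \eqref{eqy}, written with one time derivative in place of $n+1$. Its right side is bounded in $\VV'$ by $C(\mathrm d+Z+\delta\|\dt\dot a\|_1)$, and $\dt\dot a(0)=0$. The energy estimate gives
\[
\sup_{[0,T]}\|\dot k\|_0+\|\dot k\|_{L^2(H^1)}\ls\mathrm d .
\]
By \eqref{eqR}, $\|\dot F\|_i+|\dot\cG|_{i-5/2}\ls\|\dot k\|_i+\mathrm d$ for $i=0,1$.

The differences of the two solutions of \eqref{lin} solve equations of the same form, with zero data. The sources are $\dot F$ and $\dot\cG$, plus the terms produced by the differences of the coefficients. The latter satisfy
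\[
\|\curl\tilde z\times\dot w\|_1+|\dot\square\tilde q|_{-3/2}+|\dot\cA\tilde q|_{-3/2}\ls\mathrm d .
\]
For the last term we used $|\dot G\tilde q|_{1/2}\ls\|\dot\mu\|_1|\tilde q|_{s-1}$ and $|\dot LG\tilde q|_{-1}\ls|\dot\eta|_1|\tilde q|_{s-1}$. Apply Lemma \ref{transport} with $r=1$, together with \eqref{estB}, and \eqref{Wr} with $r=0$. The difference of the triples $(\tilde z,\tilde q,\dt\tilde q)$ is then $O(T^{1/2}\mathrm d)$ in $L^\infty(H^1\times L^2\times H^{-3/2})$. By \eqref{lin}, the difference of the pairs $(\dt\tilde z,\dt^2\tilde q)$ is $O(\mathrm d)$ in $L^\infty(L^2\times H^{-3})$, and hence $O(T^{1/2}\mathrm d)$ in $L^2(L^2\times H^{-3})$. By \eqref{conv} and Lemma \ref{diff}, the images are at distance $O(T^{1/2}\mathrm d)$. This is at most $\mathrm d/2$ for small $T_0$.
\end{proof}

\subsection{Local well-posedness of \eqref{MHD}}

\begin{thm}\label{lwp}
There are $\delta_0,T_0,C_2>0$ such that data compatible of order $n$ with $\E(0)\le\delta_0$ generate a unique $H^s$ solution on $[0,T_0]$. It satisfies \eqref{class} and $\sup_{[0,T_0]}\E+\int_0^{T_0}\D\le C_2\E(0)$.
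\end{thm}
\begin{proof}
The fixed point of Proposition \ref{contr} solves \eqref{Rz}, \eqref{Ra} and \eqref{Rq}, and hence \eqref{MHD}. The bound follows from the definition of $\mathbb X$ and \eqref{magloc}. The triple $(z,q,\dt q)$ is continuous in $H^s\times H^{s-1}\times H^{s-5/2}$, and $F,\cG$ are continuous in the norms of \eqref{FG2}. Induction on the number of time derivatives shows that all terms of $\Y$ are continuous. Since $y\in C([0,T_0];\JJ)$, the system \eqref{tri} shows that $k$ is continuous in $\|\cdot\|_{(s-1)}$. So we have an $H^s$ solution.

For any $H^s$ solution with the same data, $\Z$ is bounded near $t=0$, by \eqref{Rz}, \eqref{Reta} and Lemma \ref{basic}. Thus its components $(\eta,z)$ belong to $\mathbb X$ for small $T$. By the uniqueness for the linear problems, they form a fixed point. This gives uniqueness for a short time. Repeating the argument from later times gives uniqueness on $[0,T_0]$.
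\end{proof}

\section{Global well-posedness}\label{sec_gwp}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\varepsilon_0$ with $C_1\varepsilon_0\le\delta_0$ and $C_1(1+C_2)\varepsilon_0\le\delta^2$. Suppose that the solution exists on $[0,iT_0]$ with $M^2\le C_1\E(0)$, which is trivial for $i=0$. Its value at time $iT_0$ is compatible of order $n$. Theorem \ref{lwp} extends it to $[0,(i+1)T_0]$, with $M^2\le C_1(1+C_2)\E(0)\le\delta^2$. The time derivatives match at $iT_0$, because the equations determine them. Theorem \ref{apth} then restores the bound $M^2\le C_1\E(0)$.

By induction the solution is global, and
\[
\sup_{t\ge0}\E+\int_0^\infty\D\ls\E(0),\qquad\E_0(t)\ls\E(0)(1+t)^{-s}.
\]
The integrand in \eqref{main1} is $O(\D)$ by \eqref{m1} and \eqref{b2}. Interpolation between $\E_0$ and $\E$ gives \eqref{main2}.
\end{proof}

\section{Optimality}\label{sec_opt}

In this section we work in Eulerian coordinates, which we denote by $x$.

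\subsection{The decay rate}

\begin{proof}[Proof of Theorem \ref{slow}]
Let $\phi$ and $\psi$ be functions of $(t,x_1,x_3)$. Take $\eta=0$, $b=0$ in $\Omega_+$, and
\[
u=\phi e_2,\qquad b=\psi e_2,\qquad p=-\bar B_2\psi-\tfrac12\psi^2\qquad\text{in }\Omega_- .
\]
This is an exact solution of \eqref{MHD} provided that
\begin{equation}\label{shear}
\dt\phi=\pB\psi,\qquad\dt\psi=\pB\phi+\kappa\Delta\psi,\qquad\psi|_\Sigma=0,\qquad(\bar B_3\phi+\kappa\partial_3\psi)|_{\Sigma_-}=0 .
\end{equation}
The system \eqref{shear} is linear, so its solutions can be superposed. For $\lambda\in2\pi\mathbb N$ and small $\gamma>0$, set $d=\bar B_3^2-\kappa\gamma$ and
\[
\psi_\lambda=e^{-\gamma t}\cos\Big(\lambda x_1-\frac{\lambda\bar B_1\bar B_3}{d}x_3\Big)\sin\frac{\pi x_3}2,\qquad\phi_\lambda=-\frac1\gamma\pB\psi_\lambda .
\]
The first equation and both boundary conditions in \eqref{shear} hold. The second equation is $(\pB^2-\kappa\gamma\Delta)\psi_\lambda=\gamma^2\psi_\lambda$, and it reduces to
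\[
\kappa\gamma\lambda^2\Big(1+\frac{\bar B_1^2}d\Big)=\frac{\pi^2d}4+\gamma^2 .
\]
For large $\lambda$, the intermediate value theorem gives a root $\gamma=\gamma_\lambda\simeq\lambda^{-2}$. The derivative of the phase along $\bar B$ is $-\lambda\bar B_1\kappa\gamma/d=O(1/\lambda)$. Hence
\[
\|\phi_\lambda(t)\|_r\simeq\lambda^{2+r}e^{-\gamma_\lambda t},\qquad\|\psi_\lambda(t)\|_r\ls\lambda^re^{-\gamma_\lambda t}.
\]

Take $(\phi,\psi)=\sum_\lambda c_\lambda\lambda^{-2-s}(\phi_\lambda,\psi_\lambda)$, summed over large $\lambda$. The terms have different horizontal frequencies, so
\[
\E(0)\ls\sum_\lambda c_\lambda^2,\qquad\|u(t)\|_r\gtrsim|c_\lambda|\lambda^{r-s}e^{-Ct/\lambda^2}\quad\text{for every }\lambda .
\]
For the first claim, choose increasing $\lambda_i$ with $\omega(\lambda_i^2)\le4^{-i}$. Let $c_{\lambda_i}=c\,2^{-i}$ with $c>0$ small, let the other coefficients vanish, and evaluate at $t=\lambda_i^2$. For the second claim, take $c_\lambda=c\,e^{-\lambda}$ and use a mode with $\lambda\simeq1+t^{1/3}$.
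\end{proof}

\subsection{Instability below $H^4$}

We use a thin vortex along $\bar B$ which winds up the velocity component parallel to $\bar B$. Mixing by a steady vortex is a known source of norm inflation at short times; see \cite{Luo,WYY}. Here the vortex must persist for a time of order $\lambda^{r-2}$, and this will follow from \eqref{law} alone.

\begin{proof}[Proof of Theorem \ref{unstable}]
\emph{Step 1: an approximate solution.} Let $e=\bar B/|\bar B|$. Take orthonormal coordinates $(x',\ell)\in\mathbb R^2\times\mathbb R$ centered at $(0,0,-\frac12)$, with $\ell$ along $e$. For large $\lambda$ put
\[
\alpha=c\,\varepsilon\lambda^{1-r},\qquad Y=\lambda x',\qquad\tau=\alpha\lambda t,\qquad T=\frac{\tau_0}{\alpha\lambda}.
\]
Here $c>0$ is a small constant and $\tau_0$ is fixed below. Constants in $O(\cdot)$ may depend on $\tau_0$ and $\varepsilon$, but not on $\lambda$. Let $(\varrho,\varphi)$ be the polar coordinates of $Y$, and fix a nonzero $\varpi(\varrho,\ell)\in C_c^\infty((1,2)\times(-\frac18,\frac18))$. Define
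\[
P=\varpi\cos(\varphi-\tau\varpi),\qquad P'=\varpi\sin(\varphi-\tau\varpi),\qquad
u^*=\alpha\big((\varpi-\lambda^{-1}\partial_\ell P')Y^\perp+Pe\big).
\]
This field is supported in a thin tube inside $\{|x_3+\frac12|<\frac16\}$. It is divergence free, because $\partial_\varphi P'=P$.

For fixed $\ell$, $\varpi Y^\perp$ is a steady planar Euler flow, and it transports $P$. With $p^*=-\alpha^2\int_\varrho^\infty\varpi^2\varrho'\,d\varrho'$, the terms of size $\alpha^2\lambda$ therefore cancel in
\[
R^*:=\dt u^*+u^*\cdot\nabla u^*+\nabla p^* .
\]
So $R^*=O(\alpha^2)$, and $R^*$ and $p^*$ are supported in the tube. Let $\Psi=-\int_\varrho^\infty\varpi\varrho'\,d\varrho'$, which is supported there too. Then $u^*\times\bar B=\pm\nabla(|\bar B|\alpha\lambda^{-1}\Psi)+O(\alpha/\lambda)$. The tube has volume $O(\lambda^{-2})$. Writing $\iota=\alpha/\lambda$, we obtain on $[0,T]$
\begin{equation}\label{app}
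\|u^*\|_0^2=\iota^2\big(c_1+O(\lambda^{-1})\big),\qquad\|R^*\|_0=O(\alpha\iota),\qquad|\br{j\times\bar B,u^*}|=O(\iota/\lambda)\|j\|_{L^2}
\end{equation}
for every divergence free $j$, where $c_1>0$ is a constant. Also $\|u^*(0)\|_r\ls\alpha\lambda^{r-1}$, which is at most $\varepsilon/2$ for small $c$.

\emph{Step 2: compatible data.} The pressure is nonlocal, so a small correction is needed. Let $c_+\in H^{3/2}(\mt)^2$ and $c_-\in H^{5/2}(\mt)^2$. The trace theorem gives $\Xi\in H^6(\Omega_-)^2$, depending linearly and boundedly on $c_\pm$, such that $\partial_3^4\Xi=c_+$ on $\Sigma$ and $\partial_3^3\Xi=c_-$ on $\Sigma_-$, and such that the normal derivatives of lower order vanish there. We may take $\Xi$ supported within distance $\frac14$ of $\Sigma\cup\Sigma_-$. Set
\[
u'=(\partial_3\Xi,-\Div_h\Xi),\qquad u_0=u^*(0)+u',\qquad b_0=0,\qquad\eta_0=0 .
\]
At $t=0$ we have $\dt\eta=0$, $E=0$ on $\Sigma_-$, and $\dt b=\pB u_0=0$ on $\Sigma$. The pressure solves
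\[
-\Delta p=\Div\Div(u^*\otimes u^*)+\tr((\nabla u')^2),\qquad p|_\Sigma=0,\qquad\partial_3p|_{\Sigma_-}=0 .
\]
On the plasma side of $\Sigma$, $\dt^2b=-\pB\nabla p+\kappa\bar B_3(c_+,0)$. In the vacuum $\dt^2b=\nabla\hat\phi$, where $\hat\phi$ is harmonic, $\hat\phi|_{\Sigma_+}=0$, and $\partial_3\hat\phi=-\pB\partial_3p$ on $\Sigma$. The two remaining conditions in \eqref{comp} are thus
\[
\kappa c_-=\nabla_hp|_{\Sigma_-},\qquad\kappa\bar B_3c_+=\nabla_h(\pB p+\hat\phi)|_\Sigma .
\]
The tube stays away from the boundary, so $u^*$ contributes $O(\|u^*\|_0^2)=O(\iota^2)$ to the right sides, in every Sobolev norm. The contribution of $u'$ is a bounded quadratic map on $H^{3/2}\times H^{5/2}$. The contraction principle gives a solution with $\|u'\|_5=O(\iota^2)$. For large $\lambda$, the data are compatible of order $2$, $\|u_0\|_r\le\varepsilon$, and $\|u_0\|_0^2\le2c_1\iota^2$.

\emph{Step 3: comparison.} Consider a solution as in the theorem. Below, $\|\cdot\|$ is the $L^2$ norm on $\Omega_-(t)$. By \eqref{law},
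\[
\|u(t)\|^2+2\kappa\int_0^t\|j\|^2\le\|u_0\|^2 ,
\]
and $\|b\|\ls\|j\|$ by (H2). Testing the momentum equation with $u^*$ gives
\[
\dtt\br{u,u^*}=\br{(u-u^*)\cdot\nabla u^*,u-u^*}+\br{u,R^*}+\br{j\times(\bar B+b),u^*}.
\]
Here $|\br{j\times b,u^*}|=O(\alpha)\|j\|^2$ and $|\nabla u^*|=O(\alpha\lambda)$. Insert this and \eqref{app} in the inequality $\|u-u^*\|^2\le\|u_0\|^2+\|u^*\|^2-2\br{u,u^*}$. For $t\le T$ we find
\[
\|(u-u^*)(t)\|^2\le O(\alpha\lambda)\int_0^t\|u-u^*\|^2+O(\iota^2)\Big(\frac1\lambda+\alpha+\frac{T^{1/2}}\lambda\Big).
\]
As $\lambda\to\infty$, we have $\alpha\to0$ because $r>1$, and $T/\lambda^2=O(\lambda^{r-4})\to0$ because $r<4$. Since $\alpha\lambda T=\tau_0$, Gronwall's inequality gives $\|(u-u^*)(T)\|=o(\iota)$.

\emph{Step 4: growth.} In the variables $(Y,\ell)$, Step 3 says that $\alpha^{-1}u(T)\cdot e\to P(\tau_0)$ in $L^2$ on a fixed cylinder. Let $\Omega'=\mt\times(-1,-\frac14)$, which is contained in $\Omega_-(T)$. By lower semicontinuity, for large $\tau_0$,
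\[
\liminf_{\lambda\to\infty}\alpha^{-1}\|\nabla u(T)\|_{L^2(\Omega')}\ge\|\nabla_YP(\tau_0)\|_{L^2}\ge c_2\tau_0 ,
\]
with $c_2>0$ depending only on $\varpi$. Interpolation on $\Omega'$ now gives, for large $\lambda$,
\[
\|u(T)\|_{H^r(\Omega')}\gtrsim\|\nabla u(T)\|_{L^2(\Omega')}^r\|u(T)\|_{L^2(\Omega')}^{1-r}\gtrsim(\alpha\tau_0)^r\iota^{1-r}=c\,\varepsilon\tau_0^r .
\]
The implicit constants do not depend on $\tau_0$. Choose $\tau_0$ so that this lower bound exceeds $1/\varepsilon$, and then choose $\lambda$ large.
\end{proof}

\appendix
\section{Analytic tools}

\subsection{Product estimates}

\begin{lem}\label{prod}
Let $r\le r'$.
\begin{enumerate}
\item If $r\ge s-3/2$ and $r'\ge s-1$, then $\|\phi\psi\|_{(r)}\ls\|\phi\|_{(r')}\|\psi\|_{(r)}$.
\item If $r'>1$ and $r+r'>s-1$, then $|\phi\psi|_{(r)}\ls|\phi|_{(r')}|\psi|_{(r)}$.
\end{enumerate}
The same estimates hold if all the sums over $l$ are stopped at some order below $n$.
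\end{lem}
\begin{proof}
By Leibniz' rule we must multiply $H^{r_1}$ by $H^{r_2}$ into $H^{r_3}$, where $r_1=r'-\nu i$, $r_2=r-\nu(l-i)$ and $r_3=r-\nu l$. Here $r_3\le\min\{r_1,r_2\}$ and $r_1+r_2-r_3=r'$. The standard product rule applies when $r'$ exceeds half the dimension and $r_1+r_2>0$. This proves (2), and it proves (1) when $r_3\ge0$. In the remaining case, $l=n$ and $-1/2\le r_3<0$. If $i\ge1$, then $r_1,r_2\ge0$ and $r_1+r_2>3/2$, so the product lies in $L^2$. If $i=0$, then $\phi$ is Lipschitz, and so it is a multiplier for $\|\cdot\|_{r_3}$.
\end{proof}

\begin{lem}\label{diff}
Let $\mathcal F$ be a map acting at fixed time, built from linear operators, products and convergent power series. Suppose that $\|\mathcal F(\phi)\|_{(r)}\ls\|\phi\|_{(r')}$ whenever the right side is small. Then
\[
\|\mathcal F(\phi_1)-\mathcal F(\phi_2)\|_{r-s+1}\ls\|\phi_1-\phi_2\|_{r'-s+1}
\]
for $\phi_1,\phi_2$ small in $\|\cdot\|_{r'}$. The same holds on $\mt$ and for maps of several arguments.
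\end{lem}
\begin{proof}
Apply the hypothesis at $t=0$ to $\phi+t^n\psi/n!$, where $\|\psi\|_{r'-n\nu}$ equals a fixed small number. The $n$-th time derivative of the image is $\mathcal F'(\phi)\psi$. Since $n\nu=s-1$, this bounds $\mathcal F'(\phi)$ between the stated norms. Now integrate along the segment from $\phi_2$ to $\phi_1$.
\end{proof}

When this lemma is applied to an expression containing time derivatives, such as \eqref{conv}, those derivatives are treated as independent arguments.

\subsection{Normal derivatives}

\begin{lem}\label{nonchar}
For $r\ge1$ and $\epsilon>0$, one has $\|\Lambda\phi\|_{r-1}\le\epsilon\|\phi\|_r+C_\epsilon\|\Lambda^r\phi\|_0$. Let $O$ be a differential operator of order $i\le r$ with constant coefficients, in which $\partial_3^i$ has a nonzero coefficient. Then $\|\phi\|_r\ls\|O\phi\|_{r-i}+\|\Lambda^r\phi\|_0$ for $\phi\in H^r(\Omega_-)$.
\end{lem}
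\begin{proof}
For the first bound, extend $\phi$ in $x_3$ by higher order reflection and use the Fourier transform. The second follows from the first and from $\|\phi\|_r\ls\|\partial_3^i\phi\|_{r-i}+\|\Lambda\phi\|_{r-1}$.
\end{proof}

\subsection{Transport estimates}

\begin{lem}\label{transport}
Let $\sup_t\|w\|_s\ls\delta$, with $w_3=0$ on $\Sigma\cup\Sigma_-$, and let $0\le r\le s$ and $c\ge0$. For $\phi(0)\in H^r$ and $\psi\in L^1(H^r)$, the equation $\dt\phi+w\cdot\nabla\phi+c\phi=\psi$ in $\Omega_-$ has a unique solution. It is continuous in $H^r$, and
\[
\|\phi(t)\|_r\ls e^{(C\delta-c)t}\|\phi(0)\|_r+\int_0^te^{(C\delta-c)(t-\tau)}\|\psi(\tau)\|_r\,d\tau .
\]
\end{lem}
\begin{proof}
Extend $w$, $\phi(0)$ and $\psi$ to $\mt\times\mathbb R$. There the statement is standard, since $s>5/2$; see \cite[Chapter 3]{BCD}. The flow of $w$ preserves $\Omega_-$, so the solution in $\Omega_-$ is the restriction of the extended one.
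\end{proof}

\end{document}
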